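\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Fan}{Fan}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\title{Shelling toric cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The image of a cube under a monomial map is called a toric cube. Engstr\"om, Hersh and Sturmfels decomposed these sets into cells that are again toric cubes, and Basu, Gabrielov and Vorobjov showed that the resulting CW-complexes are regular. We prove that every toric cube has a shellable decomposition of this kind. There is also a unique coarsest decomposition. That one need not be shellable, but the barycentric subdivision of its boundary is always polytopal. Its number of cells is doubly exponential in the worst case.
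\end{abstract}

\section{Introduction}

A \emph{toric cube} is the image $\cC$ of a monomial map
\[
f:[0,1]^m\to[0,1]^n,\qquad \mathbf t\mapsto(\mathbf t^{a_1},\dots,\mathbf t^{a_n}),
\]
and its \emph{interior} is $f((0,1)^m)$. These sets were introduced by Engstr\"om, Hersh and Sturmfels \cite{EHS}, who also characterized them by binomial inequalities. As in \cite[\S3]{EHS}, we allow a toric cube to be padded with coordinates that are identically zero. A \emph{toric decomposition} of $\cC$ is a finite partition of $\cC$ into interiors of toric cubes such that the closure of each part is a union of parts. Every toric cube has such a decomposition \cite[Theorem~2]{EHS}, and each toric decomposition is a regular CW-complex \cite{BGV}.

We show that the decomposition can always be chosen to be shellable. This is meant in the recursive sense that is customary for regular CW-complexes (Definition~\ref{def:shell}).

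\begin{theorem}\label{thm:shell}
Every toric cube has a shellable toric decomposition. In fact, every toric decomposition is refined by a shellable toric decomposition.
\end{theorem}

The construction in \cite{EHS} depends on choices of subdivisions, and its stated aim is a complex that is small and explicit. It turns out that there is a best choice. It is described by a recursion in Proposition~\ref{prop:min}, and its face poset is governed by a convex polytope.

\begin{theorem}\label{thm:poly}
Every toric cube $\cC$ has a toric decomposition $\Sigma_{\min}$ that is refined by all others. If $\cC$ has dimension $d\ge1$, then $\Sigma_{\min}$ has a single $d$-cell, and the barycentric subdivision of its boundary is isomorphic to the boundary complex of a simplicial $d$-polytope. In particular, the face poset of $\Sigma_{\min}$ and all its intervals have shellable order complexes.
\end{theorem}

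One cannot in general use the same complex in both theorems.

\begin{example}\label{ex:five}
Consider the five-dimensional toric cube in $[0,1]^{10}$ with coordinates
\[
x_i=t_{i-2}\,t_{i-1}^2\,t_{i+1}^2\,t_{i+2},\qquad
y_i=t_{i-2}^2\,t_{i-1}\,t_{i+1}\,t_{i+2}^2\qquad(i\in\mathbb Z/5).
\]
Its complex $\Sigma_{\min}$ has five $4$-cells. We shall see in Example~\ref{ex:five2} that no two of them have a pure intersection. Hence $\Sigma_{\min}$ is not shellable.
\end{example}

The coarsest decomposition also tells us how small a toric decomposition can be.

\begin{theorem}\label{thm:size}
If the positive part of $\cC$ is defined in $(0,1]^n$ by $M$ binomial inequalities, then $\Sigma_{\min}$ has at most $(M+2)^{2^{O(n)}}$ cells. For every $m\geq 1$ there is an instance with $n=14m+10$ and $M=O(m)$ inequalities of bounded degree in which every toric decomposition has at least $2^{2^m}$ cells.
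\end{theorem}

Shellability was known for two families of toric cubes. The first consists of the closed cells of the edge-product space in phylogenetics. Gill, Linusson, Moulton and Steel \cite{GLMS} proved that the intervals in its face poset are shellable, and Hersh and Kenyon \cite{HK} gave explicit shellings. The second consists of the toric cubes whose cone in log-space has the form $V\cap\R^n_{\ge0}$ for a linear space $V$. These are totally nonnegative matroid Schubert varieties, and their boundaries were shelled by He, Simpson and Xie \cite[Lemma~4.4]{HSX}. Related shellings of compactified polyhedra appear in \cite{BJW}. In both families the faces of the cones in log-space, which form the \emph{Tuffley partition} of \cite{EHS}, are already the cells of a CW-complex. For a general toric cube subdivisions are needed, and they must be compatible with many coordinate projections at once.

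The strongest earlier result that we know for arbitrary toric cubes is the following. We use it only to know that toric decompositions are regular CW-complexes.

\begin{theorem}[Basu, Gabrielov and Vorobjov, Corollary 1.3 of \cite{BGV}]
The pair formed by a $d$-dimensional toric cube and its interior is homeomorphic to $([0,1]^d,(0,1)^d)$.
\end{theorem}

\section{Projection and Refinement}

From now on we identify $[0,1]^n$ with $[0,\infty]^n$ by the negated logarithm. For $Y\subseteq[n]$, the \emph{stratum} $O_Y=\R_{\ge0}^{[n]\sm Y}$ consists of the points whose set of infinite coordinates is $Y$. For $Z\supseteq Y$, the projection $\pi_Z:O_Y\to O_Z$ forgets the coordinates in $Z$. Given $x\in O_Y$, we write $\|x\|$ for the sum of its finite coordinates, and we call
\[
\lambda(x)=Y\cup\{i\notin Y: x_i>0\}
\]
its \emph{label}. A \emph{cone} is a closed rational polyhedral cone. Toric cubes are the closures $\overline\sigma$ of cones $\sigma\subseteq O_Y$, and their interiors are the relative interiors $\sigma^\circ$. We say that $\sigma$ \emph{reaches} $Z$ if it has a point with label $Z$. Part (b) of the next lemma is standard in tropical geometry \cite[Lemma~3.9]{OR}.

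\begin{lemma}\label{lem:closure}
Let $\sigma\subseteq O_Y$ be a cone.
\begin{itemize}
\item[(a)] There is a constant $K$ such that $\sigma$ reaches $Z\supseteq Y$ whenever some $x\in\sigma$ satisfies $x_i>K\|\pi_Zx\|$ for all $i\in Z\sm Y$.
\item[(b)] The set $\overline\sigma\cap O_Z$ equals $\pi_Z\sigma$ if $\sigma$ reaches $Z$, and it is empty otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $x$ in fixed generators of $\sigma$, and write $x=x'+x''$, where $x'$ collects the generators killed by $\pi_Z$. Then $\|x''\|\le K\|\pi_Zx\|$ for a constant $K$ depending only on the generators. The hypothesis in (a) thus gives $\lambda(x')=Z$. If a sequence in $\sigma$ converges to $y\in O_Z$, then $\sigma$ reaches $Z$ by (a), and $y$ lies in the closed cone $\pi_Z\sigma$. Conversely, if $x,r\in\sigma$ and $\lambda(r)=Z$, then $x+tr\to\pi_Zx$ as $t\to\infty$.
\end{proof}

After deleting the padding, we may assume $\cC=\overline\cD$ for a cone $\cD\subseteq O_\emptyset$. We also assume $d=\dim\cD\ge1$. Put $\cD_Z=\pi_Z\cD$, and let $L$ be the family of sets reached by $\cD$. This family is closed under unions, and $\cC$ is the disjoint union of the cones $\cD_Z$ with $Z\in L$. We regard a toric decomposition as a set $\Sigma$ of cones, with $\tau\le\sigma$ if $\tau\subseteq\overline\sigma$, and we write $\Sigma_Z$ for the cones in $O_Z$.

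\begin{example}\label{ex:five2}
In Example~\ref{ex:five} we have $x_i^2/y_i=(t_{i-1}t_{i+1})^3$. Since $5$ is odd, the parametrization is injective on positive points. So $\cD$ is simplicial, with one ray $r_i$ for each $t_i$. The label $Z_i$ of $r_i$ omits only the two coordinates $x_i,y_i$, and $L=\{\emptyset,Z_1,\dots,Z_5,[10]\}$. The map $\pi_{Z_i}$ sends $r_{i\pm1}$ to $(2,1)$ and $r_{i\pm2}$ to $(1,2)$. By Lemma~\ref{lem:closure}, the faces of the cones $\cD_Z$, $Z\in L$, form a toric decomposition. It is the coarsest one, because a relatively open convex subset of a cone lies in the interior of one face.

All cells of dimension at least three are faces of $\cD$. Take the two facets of $\cD$ that omit $r_p$ and $r_q$. There is an $i$ such that $\{p,q\}$ is $\{i\pm1\}$ or $\{i\pm2\}$. Both closed facets contain the $2$-cell $\cD_{Z_i}$. Their only common $3$-cell is the face omitting both $r_p$ and $r_q$, and its closure meets $\cD_{Z_i}$ in a ray. So the intersection is not pure, and no shelling of the boundary can take a second step. We do not know whether $\Sigma_{\min}$ can fail to be shellable in dimension four.
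\end{example}

By a \emph{convex function} $h$ on a cone $D$ we mean a maximum of finitely many rational linear forms. The sets $\{x\in D:h(x)=\ell(x)\}$, where $\ell$ is linear and $\ell\le h$ on $D$, form a fan $\Fan(h)$ with support $D$. Such fans are \emph{coherent}. Thus $\Fan(0)$ consists of the faces of $D$, and the cones of $\Fan(h+h')$ are the intersections of cones of $\Fan(h)$ with cones of $\Fan(h')$. A toric decomposition is \emph{coherent} if each $\Sigma_Z$ is a coherent fan. The following is a form of the chamber construction for polytope projections \cite{BS}.

\begin{lemma}\label{lem:chamber}
Let $h$ be a convex function on $D$, let $\sigma\in\Fan(h)$, and let $\pi$ be a coordinate projection. There is a convex function $h^\sigma$ on $\pi D$ such that $\pi\sigma\in\Fan(h^\sigma)$, and every cone of $\Fan(h^\sigma)$ equals $\pi\sigma'$ for some $\sigma'\in\Fan(h)$ containing $\sigma\cap\ker\pi$.
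\end{lemma}

\begin{proof}
After subtracting a linear form, $h$ is non-negative with zero set $\sigma$. Define
\[
h^\sigma(y)=\min\{h(x):x\in D,\ \pi x=y\}.
\]
Its epigraph is the projection of the epigraph of $h$, so it is a convex function. It is non-negative with zero set $\pi\sigma$. If $\ell\le h^\sigma$ is linear, then $\ell\circ\pi\le h$, and $\{h^\sigma=\ell\}$ is the image of $\sigma'=\{h=\ell\circ\pi\}$. Both $h$ and $\ell\circ\pi$ vanish on $\sigma\cap\ker\pi$.
\end{proof}

Call a subset of $\cC$ \emph{forced} if it is a union of open cells in every toric decomposition. Closures and Boolean combinations of forced sets are forced. Since open cells are relatively open convex subsets of strata, the sets $\cC\cap O_Z$ are forced, and so is every face of a forced cone.

\begin{proposition}\label{prop:min}
Every toric decomposition has a coherent refinement. There is a coherent toric decomposition $\Sigma_{\min}$ that is refined by all others. Its cones in $O_\emptyset$ are the faces of $\cD$. For $Z\ne\emptyset$, its smallest cone containing a point $y\in\cC\cap O_Z$ is the intersection of all projections $\pi_Z\sigma\ni y$, where $\sigma\in\Sigma_{\min}$ lies in a stratum $O_Y$ with $Y\subsetneq Z$ and reaches $Z$.
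\end{proposition}

\begin{proof}
Start with convex functions $a_Z$ on $\cD_Z$ for $Z\in L$. Applying Lemma~\ref{lem:chamber} to $\pi_Z$, define recursively
\[
h_Z=a_Z+\sum_{Y\in L,\ Y\subsetneq Z}\ \ \sum_{\sigma\in\Fan(h_Y)\text{ reaching }Z}h_Y^\sigma ,
\qquad \Sigma_Z=\Fan(h_Z).
\]
For each $\sigma$ in this sum, $\pi_Z\sigma$ is a union of cones of $\Sigma_Z$. By Lemma~\ref{lem:closure}(b), these fans form a coherent toric decomposition. To refine a given decomposition, take $a_Z=\sum|\ell|$, summed over linear forms that define its cones in $O_Z$.

Now take all $a_Z=0$. Then $\Sigma_\emptyset$ consists of the faces of $\cD$, which are forced. If $\sigma$ reaches $Z$, then so does every cone containing $\sigma\cap\ker\pi_Z$. Hence, for $Z\neq\emptyset$, Lemma~\ref{lem:chamber} shows that each cone of $\Sigma_Z$ is an intersection of sets $\pi_Z\sigma'=\overline{\sigma'}\cap O_Z$ with $\sigma'\in\Sigma_Y$ and $Y\subsetneq Z$. This gives the stated description. By induction, all cones are forced, and so are their interiors.
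\end{proof}

Closures can thus be used to simulate the elimination of variables. This lets us import the doubly exponential example of Brown and Davenport \cite{BD}.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\mathcal A_\emptyset$ be the set of $M+n$ linear forms defining $\cD$. For $\emptyset\ne Z\subseteq[n]$, obtain $\mathcal A_Z$ as follows: for each $i\in Z$, keep the forms in $\mathcal A_{Z\sm i}$ not involving $x_i$, and eliminate $x_i$ from each pair of the other forms. Induction gives $n|\mathcal A_Z|\le(n(M+n))^{2^{|Z|}}$. By Fourier--Motzkin elimination and Proposition~\ref{prop:min}, each cone of $\Sigma_{\min}$ in $O_Z$ is defined by weak sign conditions on $\mathcal A_Z$. Its interior is therefore a union of open faces of this hyperplane arrangement. There are at most $(2|\mathcal A_Z|+1)^n$ such faces, and the upper bound follows.

For the lower bound, let $Q\subseteq\R^N_{\ge0}$ be a cone. Given a cone $\gamma$ in the non-negative coordinates $q_{k+1},\dots,q_N$, put
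\[
\tilde\gamma=\{(s_j,\,s_j+q_j)_{k<j\le N}\;:\; s\ge0,\ q\in\gamma\}.
\]
We place it in the stratum of $[0,\infty]^{2N}$ where the first $k$ pairs are infinite, and we take $\cD=\tilde Q$. By Lemma~\ref{lem:closure}, the closure of $\tilde\gamma$ meets the next of these strata in $\widetilde{\pi\gamma}$, where $\pi$ forgets $q_{k+1}$. Let $\Phi_0$ be the fan of faces of $Q$. If $\Phi_k=\Fan(h)$, let $\Phi_{k+1}=\Fan(\sum_{\gamma\in\Phi_k}h^\gamma)$. By Lemma~\ref{lem:chamber} and induction, $\tilde\gamma$ is forced for all $\gamma\in\Phi_k$. So every toric decomposition has at least $|\Phi_k|$ cells. Moreover, since $\pi(\gamma^\circ)=(\pi\gamma)^\circ$, any union of open cones of $\Phi_k$ projects to a union of open cones of $\Phi_{k+1}$.

We use the formulas of \cite{BD} in homogeneous form. All variables $x_j,y_j,z_j$ range over $[0,w]$:
\begin{align*}
\Psi_0:&\quad y_0=\min(2x_0,\,2w-2x_0),\\
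\Psi_j:&\quad \exists z_j\,\forall x_{j-1}\,\forall y_{j-1}\ \bigl[(x_{j-1},y_{j-1})\in\{(x_j,z_j),(z_j,y_j)\}\Rightarrow\Psi_{j-1}\bigr].
\end{align*}
For $w=1$, the formula $\Psi_m$ defines the graph of the $2^m$-th iterate of the tent map, which has $2^{2^m}$ linear pieces. It involves $4m+2$ linear forms $\ell_i$. Let $Q$ be defined by $0\le x_j,y_j,z_j\le w$ together with $t_i\ge0$ and $t_i\ge\ell_i$, for new variables $t_i$. Then $N=7m+5$. List the $t_i$ first, and then $x_0,y_0,z_1,x_1,y_1,\dots,z_m,x_m,y_m,w$.

When the $t$-variables are forgotten, the faces $t_i=0$ and $t_i=\ell_i$ of $Q$ project onto the parts of the image where $\ell_i\le0$ and $\ell_i\ge0$. The solution set of $\Psi_m$ arises from these sets by Boolean operations and by projections in the listed order. It is therefore a union of open cones of $\Phi_{N-3}$, and so $|\Phi_{N-3}|\ge2^{2^m}$.
\end{proof}

\section{Truncation}

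Throughout this section $\Sigma$ is a coherent toric decomposition of $\cC$. In \cite[Proposition~1]{EHS} the cone $\cD$ is truncated by one hyperplane. We shall truncate it by one convex inequality for each stratum, at widely separated scales. The resulting polytope remembers all the cells at infinity.

For $Z\in L\sm\{\emptyset\}$, choose $h_Z$ with $\Fan(h_Z)=\Sigma_Z$. After scaling down and subtracting $\frac32\|x\|$, we have
\begin{equation}\label{eq:norm}
-2\|x\|\le h_Z(x)\le-\|x\|.
\end{equation}
For all other $Z\subseteq[n]$, including $Z=\emptyset$, put $h_Z(x)=-\|x\|$. Fix an integer $K\ge1$ such that, for all $\sigma\in\Sigma_Y$ and $Z\supsetneq Y$:
\begin{itemize}
\item Lemma~\ref{lem:closure}(a) holds with this $K$;
\item each $y\in\pi_Z\sigma$ has a preimage $x'\in\sigma$ with $\|x'\|\le K\|y\|$;
\item if $\sigma$ reaches $Z$, then some $r\in\sigma$ has $\lambda(r)=Z$, $\|r\|=1$ and $r_i\ge1/K$ for all $i\in Z\sm Y$.
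\end{itemize}
The second condition is met by lifting generators of $\pi_Z\sigma$. Set $\eps=1/(8K)$, and define
\[
g_Z(x)=\eps^{|Z|}+h_Z(\pi_Zx),\qquad
P_Y=\{x\in\cD_Y: g_Z(x)\le g_Y(x)\text{ for all }Z\supseteq Y\}\quad(Y\in L).
\]
We call $Z\supseteq Y$ \emph{tight} at $x\in P_Y$ if $g_Z(x)=g_Y(x)$. All points of $\cD_Y$ near $0$ belong to $P_Y$, and only $Y$ is tight there.

\begin{example}\label{ex:square}
For the square $\cC=[0,\infty]^2$ with its usual cells we may take all $h_Z(x)=-\|x\|$. Then $P_\emptyset$ is the pentagon given by $0\le x_1,x_2\le1-\eps$ and $x_1+x_2\le1-\eps^2$. Its edge where $\{1,2\}$ is tight stands for the vertex $(\infty,\infty)$. For the standard $n$-cube one obtains the polytope known as the stellahedron.
\end{example}

\begin{lemma}\label{lem:gap}
Let $x\in P_Y$. The sets that are tight at $x$ form a chain. If $Z$ is one of them, then $\|\pi_Zx\|<\eps^{|Z|}$, we have $Z\subseteq\lambda(x)$, and every cone of $\Sigma_Y$ containing $x$ reaches $Z$.
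\end{lemma}

\begin{proof}
The bound on $\|\pi_Zx\|$ follows from \eqref{eq:norm} and $g_Z(x)\ge g_{[n]}(x)=\eps^n>0$. For $i\in Z\sm Y$,
\[
\eps^{|Z|-1}-2x_i-2\|\pi_Zx\|\;\le\; g_{Z\sm i}(x)\;\le\; g_Z(x)\;\le\;\eps^{|Z|}.
\]
Hence $x_i>\frac12(8K-3)\eps^{|Z|}>K\|\pi_Zx\|$, and Lemma~\ref{lem:closure}(a) applies. This inequality also says that the coordinates in $Z\sm Y$ are positive and exceed all those outside $Z$. So the tight sets are nested.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose $\sigma\in\Sigma_Y$ reaches $Z\supsetneq Y$, and let $y\in P_Z\cap\pi_Z\sigma$. There is $x\in P_Y\cap\sigma$ with $\pi_Zx=y$ whose tight sets are exactly $Y$ and the tight sets of $y$. It has the form $x'+tr$, where $x',r\in\sigma$, $\lambda(r)=Z$ and $t>0$.
\end{lemma}

\begin{proof}
Take $x'$ and $r$ as in the choice of $K$. Since $\|y\|<\eps^{|Z|}$, we have $g_Y(x')\ge\frac34\eps^{|Y|}$, while $0<g_Z(y)\le\frac18\eps^{|Y|}$. The function $g_Y$ is affine on $\sigma$, and it decreases along $r$ at a rate between $1$ and $2$. So there is $t>\frac14\eps^{|Y|}$ such that $x=x'+tr$ satisfies $g_Y(x)=g_Z(y)$. For $W\supseteq Z$ we have $g_W(x)=g_W(y)$. Any other $W\supsetneq Y$ omits an element of $Z\sm Y$, and then $g_W(x)\le\eps^{|Y|+1}-t/K<0<g_Y(x)$.
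\end{proof}

A chain $c=(\sigma_0>\dots>\sigma_k)$ in $\Sigma$ is \emph{steep} if $\sigma_i\in\Sigma_{Z_i}$ with $Z_0\subsetneq\dots\subsetneq Z_k$. For such a chain we put
\[
F(c)=\{x\in P_{Z_0}: Z_i\text{ is tight at }x\text{ and }\pi_{Z_i}x\in\sigma_i\text{ for }0\le i\le k\}.
\]
Let $x\in P_Y$ have tight sets $Y=Z_0\subsetneq\dots\subsetneq Z_k$. By Lemma~\ref{lem:gap} these lie in $L$. The \emph{type} of $x$ is the sequence of cones $\sigma_i\in\Sigma_{Z_i}$ with $\pi_{Z_i}x\in\sigma_i^\circ$. Note that $\pi_{Z_i}x$ lies in $P_{Z_i}$ and has type $(\sigma_i,\dots,\sigma_k)$. By Lemma~\ref{lem:gap} again, $\sigma_i$ reaches $Z_{i+1}$, so $\overline{\sigma_i}$ meets $\sigma_{i+1}^\circ$. Hence every type is a steep chain.

\begin{proposition}\label{prop:faces}
The sets $F(c)$ with $Z_0=Y$ are the non-empty faces of a rational polytopal complex with support $P_Y$. A point of type $c$ lies in the relative interior of $F(c)$. For every steep chain and every $i$,
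\begin{equation}\label{eq:onto}
\pi_{Z_i}F(\sigma_0>\dots>\sigma_k)=F(\sigma_i>\dots>\sigma_k).
\end{equation}
\end{proposition}

\begin{proof}
For $i=1$, the inclusion $\subseteq$ in \eqref{eq:onto} is clear, and $\supseteq$ is Lemma~\ref{lem:lift}. The general case follows by iteration. In particular, $F(c)$ is non-empty.

For $\sigma\in\Sigma_Y$, the set $F(\sigma)=\sigma\cap P_Y$ is bounded by Lemma~\ref{lem:gap}. It consists of those $x\in\sigma$ that are sent into the epigraph of $h_Z$ by the affine map $x\mapsto(\pi_Zx,\,g_Y(x)-\eps^{|Z|})$, for every $Z\supsetneq Y$. So it is a rational polytope. These polytopes meet in common faces because $\Sigma_Y$ is a fan. The set $F(c)$ is obtained from $F(\sigma_0)$ by requiring some of these affine maps to land in faces of the epigraphs, so it is a face of $F(\sigma_0)$.

Let $x$ have type $c$. Then $\pi_{Z_i}x\in\sigma_i^\circ$ for all $i$, the function $h_{Z_i}$ is linear on $\sigma_i$, and no other sets are tight at $x$. Thus any segment in $F(c)$ ending at $x$ can be prolonged inside $F(c)$, and $x$ is a relative interior point. It follows that every non-empty face has the form $F(c)$.
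\end{proof}

The barycentric subdivision of a normal fan is produced by a familiar sequence of stellar subdivisions. We need a version in which only some of them are carried out.

\begin{lemma}\label{lem:stellar}
Let $P$ be a $d$-polytope and $\Gamma$ a poset with greatest element $\hat1$. Let $\phi$ be an order-preserving map from the non-empty faces of $P$ onto $\Gamma$ with $\phi^{-1}(\hat1)=\{P\}$. Suppose that
\begin{itemize}
\item[(i)] each fiber $\phi^{-1}(\gamma)$ has a greatest element $G_\gamma$;
\item[(ii)] if $\gamma\le\phi(F)$, then $\gamma=\phi(G)$ for some face $G$ of $F$.
\end{itemize}
Then the order complex of $\Gamma\sm\hat1$ is isomorphic to the boundary complex of a simplicial $d$-polytope.
\end{lemma}

\begin{proof}
Write $N(F)$ for the normal cone of $F$, and pick $b_\gamma$ in the relative interior of $N(G_\gamma)$ for each $\gamma\ne\hat1$. We subdivide the normal fan stellarly at the vectors $b_\gamma$, following a linear extension of $\Gamma\sm\hat1$. Each step amounts to a shallow cut of a polytope by a hyperplane, so all these fans are normal fans.

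Suppose the order ideal $I$ has been processed. We claim that the cones of the current fan are indexed by the pairs $(a,F)$, where $a$ is a chain in $I$, possibly empty, and $\phi(F)\notin I$ lies above all elements of $a$. The cone is
\[
C(a,F)=\cone(b_\alpha:\alpha\in a)+N(F),
\]
and its faces are the $C(a',F')$ with $a'\subseteq a$ and $F'\supseteq F$. This holds for $I=\emptyset$.

Let $\gamma$ be the next element. The vector $b_\gamma$ is interior to $C(\emptyset,G_\gamma)$, so it lies in $C(a,F)$ if and only if $F\subseteq G_\gamma$. As $\phi(F)\notin I$, this is equivalent to $\phi(F)=\gamma$, by (i). The subdivision removes these cones. It inserts the pyramid with apex ray $b_\gamma$ over each of their faces that does not contain $b_\gamma$. By (ii), those faces are exactly the $C(a',F')$ with $a'<\gamma<\phi(F')$. The pyramid is $C(a'\cup\gamma,F')$, and the claim persists.

At the end only $F=P$ remains. The fan is then simplicial, and its cones correspond to the chains in $\Gamma\sm\hat1$. The polar of the last polytope is the one we want.
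\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $\Sigma=\Sigma_{\min}$ from Proposition~\ref{prop:min}. Its greatest element is $\cD$, and $P_\emptyset=F(\cD)$ is a $d$-polytope. Let $c$ be a steep chain that starts in $O_\emptyset$ and ends with $\sigma\in\Sigma_Z$. We claim that the last entries of the types of the points of $F(c)$ are exactly the cones $\tau\le\sigma$.

Each such type contains a face of $\sigma$, so its last entry is at most $\sigma$. Conversely, let $\tau\le\sigma$ with $\tau\in\Sigma_W$. A point $y\in\tau^\circ$ near $0$ has type $(\tau)$. Apply \eqref{eq:onto} to $c$ if $W=Z$, and to $c$ extended by $\tau$ otherwise. This gives $x\in F(c)$ with $W$ tight and $\pi_Wx=y$. The type of $x$ ends with $\tau$.

The claim shows that $\phi(F(c))=\sigma$ is a well-defined order-preserving map that satisfies (ii) of Lemma~\ref{lem:stellar}. The fiber over $\sigma$ has the greatest element $F(\sigma)$ if $\sigma\in\Sigma_\emptyset$, and $F(\cD>\sigma)$ otherwise. The fiber over $\cD$ is $\{P_\emptyset\}$. So the order complex of $\Sigma\sm\{\cD\}$ is the boundary of a simplicial $d$-polytope. It is shellable by \cite{BM}, and the last assertion follows by taking cones and links.
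\end{proof}

\section{Shelling}

We turn to Theorem~\ref{thm:shell}, and begin by recalling the definition from \cite{Bj}.

\begin{definition}\label{def:shell}
A \emph{shelling} of a pure $d$-dimensional regular CW-complex is an ordering $E_1,\dots,E_m$ of its closed $d$-cells such that either $d=0$ or the following hold:
\begin{itemize}
\item[(1)] the complex $\partial E_1$ has a shelling;
\item[(2)] for $j\ge2$, the set $E_j\cap(E_1\cup\dots\cup E_{j-1})$ is a non-empty union of closed $(d-1)$-cells, and $\partial E_j$ has a shelling in which these cells come first.
\end{itemize}
\end{definition}

By Proposition~\ref{prop:min} it suffices to refine a coherent decomposition $\Sigma$. We keep the notation of Section~3. The new cells will be the cones over a triangulation of the complexes $P_Y$.

\begin{example}
The pentagon in Example~\ref{ex:square} has three edges not containing $0$. The closed cones over them cut the square into a bigon with vertices $(0,0)$ and $(\infty,\infty)$ and two triangles. Our shelling takes the bigon first. In general, it proceeds from large tight sets to small ones.
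\end{example}

Fix a total order on $\Sigma$ in which $\Sigma_Y$ precedes $\Sigma_Z$ whenever $Y\subsetneq Z$. A vertex of $P_Y$ is determined by its type $(\sigma_0>\dots>\sigma_k)$. We order the vertices of $P_Y$ by comparing the reversed words $\sigma_k\cdots\sigma_0$ lexicographically. The origin is the only vertex with $k=0$, so it comes first.

Let $v(F)$ be the first vertex of a face $F$, and let $T_Y$ be the pulling triangulation of $P_Y$ for this order \cite[\S4.3]{DRS}. We identify simplices with their vertex sets. The simplices of $T_Y$ are the sets $\{v(F_0),\dots,v(F_j)\}$ for chains of faces $F_0\supseteq\dots\supseteq F_j$. On each polytope of the complex, $T_Y$ is the coherent triangulation that gives the $i$th vertex of $P_Y$ the height $-\delta^i$, for small rational $\delta>0$.

Every polytope $\sigma\cap P_Y$ contains $0$, so $T_Y$ is a cone with apex $0$. Let $T_Y^+$ be the link of $0$. It triangulates the union of the faces not containing $0$, which is the set of points where some $Z\supsetneq Y$ is tight. The cones spanned by the simplices of $T_Y^+$ form a simplicial fan $\Sigma'_Y$ refining $\Sigma_Y$. This fan is coherent: subtract the height of $0$ from all heights, extend linearly over its cones, and add a small multiple of the result to a convex function defining $\Sigma_Y$.

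\begin{proposition}\label{prop:flat}
Let $Y\subsetneq Z$ be in $L$. The locus in $P_Y$ where $Z$ is tight is a subcomplex of $T_Y$, and $\pi_Z$ maps it simplicially to $T_Z$. For $A\in T_Y^+$, the labels of the vertices of $A$ form a chain, and $\pi_ZA\in T_Z$ for each of these labels $Z$. The fans $\Sigma'_Y$ form a toric decomposition $\Sigma'$ that refines $\Sigma$.
\end{proposition}

\begin{proof}
The locus is the union of the faces $F(c)$ such that $c$ has an entry in $\Sigma_Z$. By \eqref{eq:onto}, $\pi_Z$ maps these faces onto faces, and vertices to vertices. On reversed types it acts by cutting the word after its unique letter in $\Sigma_Z$. No such initial word is a proper prefix of another, so $\pi_Z$ weakly preserves the order of vertices. Hence $\pi_Zv(F)=v(\pi_ZF)$, and the map is simplicial.

Let $A\in T_Y^+$ come from a chain of faces, and let $v=v(F)\in A$ with $F$ in that chain. All later vertices of $A$ lie in $F$. Write $F=F(c)$, where $c$ ends with $\sigma\in\Sigma_Z$. Then $\pi_ZF=F(\sigma)$ contains $0$, so $\pi_Zv=0$. Since $Z$ is tight on $F$, Lemma~\ref{lem:gap} shows that $\lambda(v)=Z$ and that the labels of the later vertices contain $Z$. Thus the labels weakly increase along $A$. Consequently $\pi_Z$ sends $v$ and all earlier vertices to $0$, and $\pi_ZA=\pi_Z(A\cap F)\in T_Z$.

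As the labels are nested, $\cone(A)$ reaches only $Y$ and these labels. By Lemma~\ref{lem:closure}(b), its closure is a union of cones of $\Sigma'$.
\end{proof}

We next shell the boundary of a single cell. Let $A\in T_Y^+$ be non-empty with smallest label $Z$, and write $[A]$ for the closure of $\cone(A)$. The \emph{color} of $a\in A$ is the vertex $\pi_Za$ of $T_Z$. A vertex is \emph{solitary} if no other vertex of $A$ has its color. Vertices of equal color have equal labels, and color $0$ means label $Z$. Lemma~\ref{lem:closure}(b) therefore gives
\begin{align}
[A\sm a]&\supseteq[A]\sm O_Y&&\text{if $a$ is not solitary},\label{eq:twin}\\
[A\sm a]&\supseteq[A]\sm(O_Y\cup O_Z)&&\text{if $a$ has color $0$}.\label{eq:zero}
\end{align}
The facets of $[A]$ are the cells $[A\sm a]$ for $a\in A$, together with $[\pi_ZA\sm0]$ if all vertices are solitary. We call $R\subseteq A$ \emph{admissible} if one of the following holds:
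\begin{itemize}
\item[(A1)] some $a\in R$ and $a'\in A\sm R$ have the same color;
\item[(A2)] all vertices in $R$ are solitary, and one of them has color $0$.
\end{itemize}

\begin{lemma}\label{lem:cell}
The boundary of $[A]$ is shellable. If $R$ is admissible, it has a shelling in which the facets $[A\sm a]$ with $a\in R$ come first.
\end{lemma}

\begin{proof}
An admissible set always exists: take one vertex that is not solitary or, if there is none, the vertex of color $0$. So it suffices to prove the second claim. We use induction on $|A|$, for all $Y$ at once. The case $|A|=1$ is trivial.

We order the vertices, and with them the facets $[A\sm e]$. In case (A1), put $a$ first, then the rest of $R$, then the remaining vertices with $a'$ last. In case (A2), put the vertex $a_0$ of color $0$ first, and then the rest of $R$. If two vertices $a,a'$ share a color, continue with $a$ and then the remaining vertices, with $a'$ last. Otherwise continue arbitrarily, and end with the extra facet $[\pi_ZA\sm0]$.

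All facets have shellable boundaries by induction. Since $\partial[A]$ is a regular CW-sphere, the last facet meets the others in its whole boundary. It remains to treat a facet $[A\sm e]$ that is neither first nor last. Let $R_e$ be the set of vertices before $e$. By induction it suffices to show that $R_e$ is admissible in $A\sm e$ and that
\begin{equation}\label{eq:ridge}
[A\sm e]\cap\bigcup_{b\in R_e}[A\sm b]=\bigcup_{b\in R_e}[A\sm\{e,b\}].
\end{equation}
The inclusion $\supseteq$ is clear, and equality holds in $O_Y$ because $\cone(A)$ is simplicial.

Suppose that a pair $a,a'$ was chosen and $a\in R_e$. Both vertices lie in $A\sm e$. They still share a color there, since the smallest label can only grow. So $R_e$ satisfies (A1), and \eqref{eq:ridge} follows from \eqref{eq:twin} applied to $A\sm e$.

Otherwise $R_e$ consists of solitary vertices and contains $a_0$, so it satisfies (A2) in $A\sm e$. By \eqref{eq:zero} we need only check \eqref{eq:ridge} in $O_Z$. The cell $[A\sm a_0]$ misses $O_Z$. Any other $b\in R_e$ is solitary, so the faces $\pi_Z(A\sm e)$ and $\pi_Z(A\sm b)$ of the simplex $\pi_ZA$ intersect in $\pi_Z(A\sm\{e,b\})$. This proves \eqref{eq:ridge}.
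\end{proof}

To order the maximal cells we use the line shellings of Bruggesser and Mani \cite{BM}, in the following relative form.

\begin{lemma}\label{lem:line}
Let $\Fan(h)$ be a simplicial fan with support $D$ and maximal cones $\cone(A)$, and let $\ell_A$ be the linear form that agrees with $h$ on $\cone(A)$. Let $q$ be generic in the span of $D$. Order the maximal cones by decreasing $\ell_A(q)$, and let $R(A)$ be the set of $a\in A$ with negative coefficient when $q$ is expanded in the basis $A$. For $x\in\cone(A)$ the following are equivalent:
\begin{itemize}
\item[(i)] $x\in\cone(A\sm a)$ for some $a\in R(A)$;
\item[(ii)] $x$ lies in an earlier cone, or $x+\delta q\notin D$ for all $\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (i) fails if and only if $x+\delta q\in\cone(A)$ for small $\delta>0$. Since $h=\max_{A'}\ell_{A'}$, this happens if and only if $x+\delta q\in D$ for small $\delta>0$ and $\ell_A(q)\ge\ell_{A'}(q)$ whenever $x\in\cone(A')$. That is the negation of (ii).
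\end{proof}

The order must also be a shelling at infinity. We achieve this by cutting $\cD$ into convex blocks and choosing a separate vector $q$ for each block.

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
We show that $\Sigma'$ is shellable. Its maximal cells are the $[A]$ with $A\in T_\emptyset^+$ and $|A|=d$.

\smallskip
(1) \emph{The blocks.} For $Z\in L\sm\{\emptyset\}$ and a maximal simplex $S$ of $T_Z$, let
\[
B=B(Z,S)=\{x\in P_\emptyset: Z\text{ is tight at }x\text{ and }\pi_Zx\in\conv(S)\}.
\]
This is a convex polytope, because $g_\emptyset$ is affine, all $g_W$ are convex, and $g_Z$ is affine over $\conv(S)$. By Proposition~\ref{prop:flat} the blocks are subcomplexes of $T_\emptyset^+$, and they cover it.

We claim that the fiber of $B$ over any $y\in\conv(S)\cap\cD_Z^\circ$ has dimension $d-|S|$. Some cone of $\Sigma_\emptyset$ has $y$ in its closure, so Lemma~\ref{lem:lift} gives a point $x=x'+tr$ in the fiber. Every non-empty tight set $W$ at $x$ contains $Z$, and the inequality $g_W\le g_Z$ then depends only on $y$. Near $x$, the fiber therefore agrees with the section of $\cD\cap\pi_Z^{-1}(y)$ by the hyperplane $g_\emptyset=g_Z(y)$. The polyhedron $\cD\cap\pi_Z^{-1}(y)$ has dimension $d-\dim\cD_Z=d-|S|+1$, because $y\in\cD_Z^\circ$. Its points $x\pm tr$ lie on opposite sides of the hyperplane, and the claim follows.

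Hence $\dim B=d-1$ and $\pi_ZB=\conv(S)$. Every maximal simplex $A$ of $B$ affinely spans $B$, so it has $\pi_ZA=S$ and smallest label $Z$. In particular, it belongs to only one block. For $s\in S$, let $\rho_s$ be the linear form on the span of $\cD$ whose value at $x\in B$ is the barycentric coordinate of $\pi_Zx$ at $s$. In each basis $A$, it is the sum of the coefficients of the vertices of color $s$. These forms are linearly independent.

\smallskip
(2) \emph{The order of the blocks.} List the sets $Z$ by decreasing cardinality, breaking ties arbitrarily. The greatest element of $L$ has $\cD_Z=\{0\}$ and gives a single block, for which we put $J=\emptyset$. For any other $Z$, order the simplices $S$ by applying Lemma~\ref{lem:line} to $\Sigma'_Z$ and a generic vector $p\in\cD_Z^\circ$, and put $J=R(S\sm0)\cup\{0\}$. Then
\begin{equation}\label{eq:old}
x\in\cone(B)\text{ lies in the cone over an earlier block}
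\iff \rho_s(x)=0\text{ for some }s\in J.
\end{equation}
This is clear for the first block and for $x=0$, so let $x$ be a point of a later block $B$. Its tight sets are nested. It therefore lies in a block with an earlier set if and only if a set properly containing $Z$ is tight at $\pi_Zx$, that is, if and only if $\rho_0(x)=0$. By Lemma~\ref{lem:line}, it lies in an earlier block with the same $Z$ if and only if $\rho_s(x)=0$ for some $s\in R(S\sm0)$.

\smallskip
(3) \emph{The order inside a block.} There is a point $y\in\conv(S)\cap\cD_Z^\circ$ whose barycentric coordinates vanish exactly on $J$. For the first block take $y=0$. Otherwise delete the negative terms from the expansion of $p$ in the basis $S\sm0$, and rescale. Deleting these terms adds a vector of $\cD_Z$ to $p$, so the result is in $\cD_Z^\circ$.

Choose $q_0$ generic in the fiber of $B$ over $y$. By (1), this fiber spans the affine space on which all $\rho_s$ take their values at $q_0$. If $a$ and $a'$ share a color in a maximal simplex $A$ of $B$, then $a-a'$ is parallel to that space. So the coefficient of $q_0$ at any vertex that is not solitary is non-zero. Now choose a generic $q$ with $\rho_s(q)<0$ for all $s\in J$, so close to $q_0$ that the non-zero coefficients of $q_0$ and the non-zero differences $\ell_A(q_0)-\ell_{A'}(q_0)$ keep their signs. Order the simplices of $B$ by applying Lemma~\ref{lem:line} to $q$ and the restriction of $\Sigma'_\emptyset$ to $\cone(B)$.

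Each facet inequality of $\cone(B)$ says that the coefficient of some $a$ in some basis $A$ is non-negative. If $a$ is solitary, this inequality is $\rho_s\ge0$ for its color $s$, and $q$ violates it exactly when $s\in J$. Otherwise it is strict at $q_0$, and hence at $q$. Also, all $\rho_s$ are non-negative on $\cone(B)$. Thus a point $x\in\cone(B)$ has $x+\delta q\notin\cone(B)$ for all $\delta>0$ if and only if $\rho_s(x)=0$ for some $s\in J$. By \eqref{eq:old} and Lemma~\ref{lem:line}, the identity
\begin{equation}\label{eq:main}
[A]\cap\bigcup_{A'\text{ before }A}[A']=\bigcup_{a\in R(A)}[A\sm a]
\end{equation}
holds in $O_\emptyset$, where the first union includes the earlier blocks. Taking closures gives the inclusion $\supseteq$ in all strata.

\smallskip
(4) \emph{The points at infinity.} By Lemma~\ref{lem:cell}, it remains to show that $R(A)$ is admissible and that \eqref{eq:main} holds outside $O_\emptyset$, unless $A$ is the very first simplex. If $R(A)$ satisfies (A1), this follows from \eqref{eq:twin}.

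Suppose (A1) fails. If a color $s$ occurs more than once in $A$, then the coefficients of $q_0$ at its vertices all have the same sign. Their sum is $\rho_s(q_0)\ge0$, so they are positive and $s\notin J$. Hence $R(A)$ consists of one solitary vertex for each color in $J$. Moreover, every point near $q_0$ at which all $\rho_s$ are positive is interior to $\cone(A)$. Any maximal cone over $B$ containing $q_0$ has such interior points, so $\cone(A)$ is the only one. Thus $\ell_A(q_0)>\ell_{A'}(q_0)$ for all other $A'$ in $B$, and $A$ is first in its block.

If $B$ is the first block, there is nothing to prove. Otherwise $0\in J$, so $R(A)$ satisfies (A2). By \eqref{eq:zero} we need only check \eqref{eq:main} in $O_Z$. A cell from a block $B(Z',S')$ can meet $O_Z$ only if $Z'\subseteq Z$. So the earlier cells that meet $O_Z$ come from blocks $B(Z,S')$ with $S'$ before $S$, and they meet it in $\cone(S')$. By Lemma~\ref{lem:line}, the left side of \eqref{eq:main} meets $O_Z$ in the union of the cones $\cone(S\sm s)$ with $s\in J\sm0$. Each of these equals $[A\sm a]\cap O_Z$, where $a\in R(A)$ is the vertex of color $s$. This proves \eqref{eq:main}, and our order is a shelling of $\Sigma'$.
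\end{proof}

\end{document}
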